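\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rema}[theo]{Remark}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Hi}{\mathcal H}
\newcommand{\I}{\mathrm i}
\newcommand{\Proof}{\noindent{\em Proof.}\ }
\newcommand{\Qed}{\qquad$\square$\medskip}

\begin{document}
\begin{center}
{\large\bf A BILINEAR GENERATING FUNCTION FOR THE}\\[3mm]
{\large\bf EIGENFUNCTIONS OF THE VAN DIEJEN OPERATOR}\\[1cm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The bilinear generating function of Koelink and Van der Jeugt for
Askey-Wilson polynomials is extended to van Diejen's elliptic difference
operator with eight couplings. A product of two elliptic hypergeometric
integrals is shown to intertwine three such operators, related by
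triality, and is expanded in their eigenfunctions. The expansion holds
for all bases $0<p,q<1$, and its exact region of convergence is found.
When the three natural measures are positive, the two families of
eigenfunctions and the coefficients of the expansion form three orthogonal
bases. As $p\to0$ the expansion tends, term by term, to the formula of
Koelink and Van der Jeugt.
\end{abstract}

{\small
\noindent 2020 Mathematics Subject Classification: 33D45, 33E30, 39A70, 45C05.\\[1mm]
\noindent Keywords: bilinear generating functions, Askey-Wilson
polynomials, elliptic hypergeometric integrals, van Diejen operator.}

\section{Introduction}

Koelink and Van der Jeugt \cite[Thm.~3.3]{KV} expanded a product of two
very-well-poised ${}_8W_7$-series as a bilinear sum of Askey-Wilson
polynomials with parameters $(a,b,c,d)$ and $(a',b',c',d')$, where
$ab=a'b'$ and $cd=c'd'$. The coefficients are again ${}_8W_7$-series.
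This $q$-analogue of a formula of Bateman comes from tensor products of
representations of $U_q(\mathfrak{su}(1,1))$. Groenevelt
\cite{G1,G2} used other representations of the same algebra to obtain
formulas involving non-polynomial Askey-Wilson functions, and recovered
the result of \cite{KV} from one of them. All these formulas are of basic
hypergeometric type. The Askey-Wilson operator, however, is a limit of van
Diejen's operator \cite{vD}, which has elliptic coefficients, a second
base $p$ and eight couplings. For general couplings no closed formula for
its eigenfunctions is known. Ruijsenaars \cite{Rui} constructed them from a
Hilbert-Schmidt operator, under restrictions on the parameters.

In this paper the formula of \cite{KV} is extended to the van Diejen
operator. Each ${}_8W_7$-series in the product is replaced by an elliptic
hypergeometric integral, which gives a function $T(x,y,z)$ with eight free
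parameters besides $p$ and $q$. We prove that
$T(x,y,z)=\sum_jH_j(z)\psi_j(x)\varphi_j(y)$, where $\psi_j$, $\varphi_j$
and $H_j$ are eigenfunctions of three van Diejen operators, holomorphic on
$\C^*$, and we determine the region of convergence
(Theorem~\ref{main}). If the measure belonging to $z$ is positive as well,
then each of the three families is an orthogonal basis, and $H_j$ satisfies
an explicit normalisation (Theorem~\ref{basis}). So the generating variable
is on the same footing as the other two. This symmetry is lost in the
limit $p\to0$, in which $\psi_j$ and $\varphi_j$ become Askey-Wilson
polynomials and $H_j$ becomes the ${}_8W_7$-coefficient of \cite{KV}
(Corollary~\ref{AW}).

The function $T$ itself is known. Up to factors depending on one variable
each, it is the supersymmetric index that Razamat and Sabag
\cite[(3.2)]{RS} attach to a three-punctured sphere in E-string theory.
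They obtain its symmetry (Proposition~\ref{sym}(ii)) and an exchange
relation (Proposition~\ref{exch}) from sequences of dualities
\cite[App.~B, C]{RS}. Nazzal, Nedelin and Razamat \cite{NNR1} argue from
duality that such indices are kernel functions of the van Diejen operator,
and in \cite{NNR2} they take an expansion in eigenfunctions as an ansatz.
We know of no earlier proof of the expansion, nor of its connection with
\cite{KV}. For Heun's differential equation, kernels that are products of
two hypergeometric functions go back to Erd\'elyi \cite{Erd}.

No representation theory is used. In section~2 the difference equations for
$T$ are derived from contiguous relations. In section~3 they are shown to
imply that certain compact operators commute, and the expansion follows by
diagonalising these. Section~4 contains the limit to Askey-Wilson
polynomials. For basic hypergeometric series we use the notation of
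\cite{GR}.

\section{Kernels related to the van Diejen operator}

Fix $p,q\in(0,1)$, and put $\rho=\sqrt{pq}$,
\[
E(x)=\prod_{m,n\ge0}(1-xp^mq^n),\qquad
\Gamma(x)=\frac{E(pq/x)}{E(x)},\qquad \theta(x)=(x,p/x;p)_\infty .
\]
Then $\Gamma(qx)=\theta(x)\Gamma(x)$, $\Gamma(x)\Gamma(pq/x)=1$ and
$\theta(px)=\theta(1/x)=-\theta(x)/x$. Several arguments denote a product,
and so do exponents $\pm$, taken independently; thus $E(x^\pm y^\pm)$ has
four factors. Let $\Lambda=\{p^{-m}q^{-n}:m,n\ge0\}$ be the zero set of
$E$, let $\T$ be the unit circle, and put $[x]=\max(|x|,|x|^{-1})$. A
function is called even if $f(1/x)=f(x)$. We use the measure
\[
d\nu(w)=\frac{(p;p)_\infty(q;q)_\infty}{2\,\Gamma(w^{\pm2})}
\frac{dw}{2\pi\I w},\qquad
\frac1{\Gamma(w^{\pm2})}=\theta(w^2)\,(qw^2,w^{-2};q)_\infty .
\]
Spiridonov's elliptic beta integral \cite{S1} is
\begin{equation}\label{beta}
\int_\T\prod_{i=1}^6\Gamma(t_iw^\pm)\,d\nu(w)=\prod_{i<j}\Gamma(t_it_j),
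\qquad |t_i|<1,\quad t_1\cdots t_6=pq .
\end{equation}
For $|t_i|<1$ and $t_1\cdots t_8=p^2q^2$ define
\begin{equation}\label{V}
V(\mathbf t)=\int_\T\prod_{i=1}^8\Gamma(t_iw^\pm)\,d\nu(w),\qquad
\widehat V(\mathbf t)=V(\mathbf t)\prod_{i<j}E(t_it_j).
\end{equation}
Integrals of this kind extend meromorphically in all parameters, including
$p$ and $q$. One replaces $\T$ by a cycle separating the sequences of poles
that tend to $0$ (inner poles) from their reciprocals (outer poles), and
singularities can occur only where an inner pole meets an outer one. The
function $\widehat V$ is holomorphic for $t_i\in\C^*$, $0<|p|,|q|<1$, and
it is invariant under permutations and under
\begin{equation}\label{E7}
\mathbf t\mapsto(vt_1,\dots,vt_4,t_5/v,\dots,t_8/v),\qquad
v^2=pq/t_1t_2t_3t_4 .
\end{equation}
See Spiridonov \cite{S2} and Rains \cite{Rai}, in particular
\cite[\S10]{Rai} for the continuation.

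For generic $p,q$, the restriction of $\widehat V$ to $t_1t_2\in\Lambda$ is
the product of the other factors $E(t_it_j)$ and a finite sum coming from
the residues at the colliding poles. This sum is singular only for special
values of $t_1^2$, $t_1t_i$ or $t_1/t_i$ ($i\ge3$). By continuity we have,
for all $p,q$,
\begin{equation}\label{zero}
\widehat V(\mathbf t)=0\qquad\text{if }t_1t_2\in\Lambda\text{ and }
t_3t_4\in\Lambda .
\end{equation}
For $t_1t_2=1$ the residue calculation gives
\begin{equation}\label{res}
\widehat V(\mathbf t)=E(pq)\prod_{3\le i<j}E(t_it_j)
\prod_{i\ge3}E(pq/t_1t_i,\,pq/t_2t_i).
\end{equation}

Let $G$ be the torus of all
$g=(\alpha_1,\dots,\alpha_4;\sigma)\in(\C^*)^5$ with
$\sigma^2=\alpha_1\alpha_2\alpha_3\alpha_4$. To $g$ we attach three
multisets of eight numbers, each closed under inversion:
\[
\Omega_1(g)=\{\alpha_i^{\pm1}\},\quad
\Omega_2(g)=\{(\alpha_i/\sigma)^{\pm1}\},\quad
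\Omega_3(g)=\{\sigma^{\pm1}\}\cup\{\alpha_i\alpha_j/\sigma:i<j\}.
\]
These are the weights of the three eight-dimensional representations of
${\rm Spin}(8)$. The Weyl group $W$ is generated by the permutations of the
$\alpha_i$ and by
\begin{equation}\label{refl}
g\mapsto(1/\alpha_2,1/\alpha_1,\alpha_3,\alpha_4;\sigma/\alpha_1\alpha_2).
\end{equation}
It contains $g\mapsto g^{-1}$, and it permutes each $\Omega_k$
transitively. For $x,y,z\in\C^*$ let $s^2=\rho z\sigma$ and define
$\Phi(x,y,z;g)=\widehat V(\mathbf t)$, where
\begin{equation}\label{t}
\mathbf t=\Bigl(\frac sx,\ sx,\ \frac s{\sigma y},\ \frac{sy}\sigma,\
\frac{\rho\alpha_1}s,\dots,\frac{\rho\alpha_4}s\Bigr).
\end{equation}
The sign of $s$ is irrelevant. The products $t_it_j$ are $\rho z\sigma^{\pm1}$,
$\rho zx^{\pm1}y^{\pm1}$, $\rho\alpha_ix^{\pm1}$,
$\rho\alpha_iy^{\pm1}/\sigma$ and $\rho\alpha_i\alpha_j/\sigma z$.

\begin{prop}\label{sym}
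The holomorphic function $\Phi$ has the following properties.\\
(i) It is even in each of $x,y,z$, and $W$-invariant in $g$.\\
(ii) (Triality.) For each permutation $\pi$ of $\{1,2,3\}$ there is an
automorphism $g\mapsto g^\pi$ of $G$ with
$\Omega_k(g^\pi)=\Omega_{\pi(k)}(g)$ and
\[
\Phi(x_{\pi(1)},x_{\pi(2)},x_{\pi(3)};g^\pi)=\Phi(x_1,x_2,x_3;g).
\]
(iii) For no $g$ does it vanish identically on the surface $\rho xyz=1$.\\
(iv) Its value at $z=\rho\sigma$ is
\[
E(pq,\sigma^{-2},pq\sigma x^\pm y^\pm)\prod_{i<j}E(pq\alpha_i\alpha_j)
\prod_iE(\rho x^\pm/\alpha_i,\,\rho\alpha_iy^\pm/\sigma).
\]
\end{prop}

\Proof
Permuting the $t_i$ gives evenness in $x$ and $y$, symmetry in the
$\alpha_i$, and
$\Phi(x,y,z;g)=\Phi(y,x,z;(\alpha_1/\sigma,\dots,\alpha_4/\sigma;1/\sigma))$.
Multiplying $t_1,t_2,t_5,t_6$ by $v$ in (\ref{E7}), so that
$v^2=1/\alpha_1\alpha_2$, gives invariance under (\ref{refl}). Multiplying
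$t_2,t_3,t_4,t_5$ instead, so that $v^2=\sigma/\alpha_1xz$, gives
\[
\Phi(x,y,z;g)=\Phi\bigl(z,y,1/x;(\sigma,\alpha_1\alpha_2/\sigma,
\alpha_1\alpha_3/\sigma,\alpha_1\alpha_4/\sigma;\alpha_1)\bigr),
\]
with $vt_5z$ in the role of $s$. This proves (i) and (ii). On $\rho xyz=1$
we have $t_2t_4=1$, and in the corresponding form of (\ref{res}) every
argument except $pq$ is non-constant. This proves (iii). For
$z=\rho\sigma$ we have $t_3t_4=pq$, so $V$ reduces to (\ref{beta}), and
(iv) follows. \Qed

Now take $g=(\alpha;\sigma)$ and $h=(\beta;\tau)$ in $G$. Our generating
function is
\begin{equation}\label{T}
T(x,y,z)=\frac{\Phi(x,y,z;g)\,\Phi(x,y,z;h)}{E(\rho x^\pm y^\pm z^\pm)} .
\end{equation}
It is holomorphic for $\rho[x][y][z]<1$. Write
$\Omega_k=\Omega_k(g)\cup\Omega_k(h)$, a multiset of sixteen numbers, and
let $\chi_k(g)$ be the sum of the elements of $\Omega_k(g)$. For
$\{k,l,m\}=\{1,2,3\}$ define
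\begin{gather*}
(D_kf)(x)=A_k(x)f(qx)+A_k(1/x)f(x/q)+B_k(x)f(x),\\
A_k(x)=\frac{P_k(x)}{\theta(x^2,qx^2)},\qquad
P_k(x)=\prod_{\omega\in\Omega_k}(\rho\omega x;p)_\infty,\\
B_k(x)=\frac12\sum_\xi b_k(\xi)P_k(\xi)
\frac{\theta(\I x^\pm)}{\theta(\I\xi^\pm,\xi x^\pm)} .
\end{gather*}
Here $\xi$ runs over the four points $\epsilon q^{-1/2}$ and
$\epsilon\rho/q$ with $\epsilon=\pm1$, and
\[
b_k(\epsilon q^{-1/2})=1,\qquad
b_k(\epsilon\rho/q)=-pq\bigl(\chi_l(g)-\epsilon\chi_m(g)\bigr)
\bigl(\chi_l(h)-\epsilon\chi_m(h)\bigr).
\]
The function $B_k$ is even and invariant under $x\mapsto px$. Conjugation by
$\prod_iE(\rho\alpha_ix^\pm,\rho\beta_ix^\pm)$ replaces $P_1(x)$ in $A_1$
by $\prod_i\theta(\rho x/\alpha_i,\rho x/\beta_i)$. So $D_1$ is, up to an
additive constant, the van Diejen operator with eight arbitrary couplings,
cf.\ \cite{Rui}, \cite[\S3.1]{NNR1}. Applying Proposition~\ref{sym}(ii) to
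$g$ and $h$ simultaneously permutes $D_1,D_2,D_3$.

\begin{prop}\label{kernel}
For all $g,h\in G$ there are constants $d_2,d_3$ such that
\[
D_1T=(D_2+d_2)T=(D_3+d_3)T,
\]
where $D_1,D_2,D_3$ act on $x,y,z$ respectively.
\end{prop}

\Proof
The assertion is that $(D_1T-D_kT)/T$ is constant. Since $T\not\equiv0$,
by analytic continuation we may take $p<q$ and all parameters generic. It
suffices to show that $(D_1T-D_2T)/T$ depends on $z$ only. Indeed, by
triality $(D_2T-D_3T)/T$ then depends on $x$ only and $(D_3T-D_1T)/T$ on
$y$ only. The three functions add up to zero, so each is constant.

We begin with contiguous relations. For $k=1,2,3,4$ put $k^*=2,1,4,3$, and
let $S_k$ replace $(t_k,t_{k^*})$ by $(t_k/q,qt_{k^*})$. By (\ref{t}) these
are the shifts $x\mapsto qx$, $x\mapsto x/q$, $y\mapsto qy$,
$y\mapsto y/q$. For $k\ne l$ in $\{1,2,3,4\}$ put
\begin{gather*}
\ell_k=\frac{\prod_{i\ne k,k^*}\theta(t_it_k/q)}{\theta(qt_{k^*}/t_k)},
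\qquad m_k=\ell_k\frac{S_kV}V,\qquad
e_k(w)=\ell_k\frac{\theta(t_{k^*}w^\pm)}{\theta(t_kw^\pm/q)},\\
F_{kl}(w)=\frac{t_k\,\theta(t_l/t_k,t_kt_l/q)\prod_{i\ne k,l}\theta(t_iw)}
{qw\,\theta(w^2,t_k/qw,t_l/qw)}=-F_{lk}(w),
\end{gather*}
with $i$ running from $1$ to $8$. For example,
$\ell_1=\theta(\rho xy^\pm/z)\prod_{i=1}^4\theta(\rho x/\alpha_i)/\theta(qx^2)$.
Both $e_k$ and $F_{kl}$ are invariant under $w\mapsto pw$, and they have the
same residue at $w=t_k/q$. The poles at $w^2\in p^{\mathbb Z}$ cancel in
$F_{kl}(w)+F_{kl}(1/w)$. Hence
\begin{equation}\label{mkl}
m_{kl}=e_k(w)-e_l(w)-F_{kl}(w)-F_{kl}(1/w)
\end{equation}
is independent of $w$. We put $m_{kk}=0$. Up to a constant factor,
$F_{kl}(w)\prod_i\Gamma(t_iw^\pm)/\Gamma(w^{\pm2})$ equals
\[
w^{-1}(qw^2,w^{-2};q)_\infty\prod_{i=k,l}\Gamma(t_iw,t_i/qw)
\prod_{i\ne k,l}\Gamma(qt_iw,t_i/w).
\]
This changes sign under $w\mapsto1/qw$. On the non-empty open set
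$|t_1|,\dots,|t_4|<q$, $|t_5|,\dots,|t_8|<1$ it is holomorphic for
$1\le|w|\le1/q$, so its mean over $\T$ is zero. Inserting (\ref{mkl}) in
the integral (\ref{V}) therefore gives
\begin{equation}\label{cont}
m_k-m_l=m_{kl}.
\end{equation}

We need three properties of $m_{kl}$ as a function of $x$ and $y$.

(a) Its poles are at most simple and lie at the zeros of
$\theta(qt_{k^*}/t_k,qt_{l^*}/t_l)$. To see this, take $w$ generic in
(\ref{mkl}).

(b) Under $x\mapsto px$ it is multiplied by $1/px^2$, and likewise for
$y$. For $e_k$ this follows from $\theta(px)=-\theta(x)/x$. The function
$F_{kl}$ is multiplied by a monomial in $w$. By periodicity in $w$ this
monomial is constant, and the residue at $w=t_k/q$ shows that it is the
multiplier of $e_k$.

(c) $m_{12}=0$ when $\theta(x^2)=0$, and $m_{13}=0$ when
$\theta(\rho xyz^\pm)=0$. In the first case $F_{12}=0$, and $e_1=e_2$ by
the multiplier in (b), since $e_2$ is $e_1$ with $x$ inverted. If
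$t_2t_4=\rho xyz\in p^{\mathbb Z}$, all terms of (\ref{mkl}) vanish at
$w=t_2$. If $\rho xy/z\in p^{\mathbb Z}$, they all contain the vanishing
factor $\theta(t_1t_3/q)$.

Let a tilde indicate that $g$ is replaced by $h$. From (\ref{V}) and
(\ref{T}),
\begin{equation}\label{shift}
A_1(x)\frac{S_1T}T=
\frac{\theta(\rho xy^\pm/z)\prod_i\theta(\rho x/\alpha_i,\rho x/\beta_i)}
{\theta(x^2,qx^2,\rho xzy^\pm)}\,
\frac{S_1V\,S_1\widetilde V}{V\widetilde V}=\gamma(x,y)m_1\widetilde m_1,
\end{equation}
where $\gamma(x,y)=\theta(qx^2)/\theta(x^2,\rho xy^\pm z^\pm)$. Put
\[
(\gamma_1,\gamma_2,\gamma_3,\gamma_4)=
\bigl(\gamma(x,y),\gamma(1/x,y),-\gamma(y,x),-\gamma(1/y,x)\bigr),
\]
and $\Sigma_0=\sum_k\gamma_k$, $\Sigma_1=\sum_k\gamma_km_k$,
$\Sigma_2=\sum_k\gamma_km_k\widetilde m_k$. These sums are even in $x$ and
in $y$, and
\begin{equation}\label{diff}
(D_1T-D_2T)/T=\Sigma_2+B_1(x)-B_2(y).
\end{equation}
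Recall that a holomorphic function on $\C^*$ with $f(px)=cx^nf(x)$, $n>0$,
is zero.

The sum $\Sigma_0$ is even in $z$, and is multiplied by $p^2z^4$ under
$z\mapsto pz$. Up to these symmetries its only possible pole in $z$ is at
$\rho xyz=1$. There
$\theta(\rho xyz)\gamma(x,y)=q/\theta(x^{-2},y^{-2},z^{-2})$, which is
symmetric in $x$ and $y$. So the poles of $\gamma_1$ and $\gamma_3$ cancel,
and $\Sigma_0=0$.

By (\ref{cont}) it follows that $\Sigma_1=\sum_k\gamma_km_{kl}$ for each
$l$. By (b), $\Sigma_1$ is multiplied by $px^2$ under $x\mapsto px$. Taking
$l=1$ and using (c), we see that it is regular where
$\theta(x^2,\rho xyz^\pm)=0$. Taking $l=3$ and using (a), we see that it is
regular where $\theta(qx^2)=0$, because $\gamma_1$ vanishes there. By
evenness it has no poles in $x$. Hence $\Sigma_1=0$, and also
$\widetilde\Sigma_1=0$.

Consequently $\Sigma_2=\sum_k\gamma_km_{kl}\widetilde m_{kl}$ for each $l$.
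This is invariant under $x\mapsto px$, and as before it can have poles in
$x$ only where $\theta(qx^{\pm2})=0$. It remains to inspect the four points
$x=\xi$. Taking $l=3$ shows that $\Sigma_2$ has the same simple pole there
as $\gamma_1e_1(w)\widetilde e_1(w)$. At $x=\epsilon q^{-1/2}$ the quotients
\[
\frac{\theta(sxw^\pm)}{\theta(sw^\pm/qx)}\qquad\text{and}\qquad
\frac{\theta(\rho xy^\pm/z)}{\theta(\rho xzy^\pm)}
\]
both equal $1$, and at $x=\epsilon\rho/q$ they equal $\rho/z\sigma$ and
$z^2$. Since
$\sigma^{-1}\prod_i(1-\epsilon\alpha_i)=\chi_3(g)-\epsilon\chi_2(g)$, the
value of $\theta(x^2,qx^2)\gamma_1e_1\widetilde e_1$ at $x=\xi$ is
$b_1(\xi)P_1(\xi)$ in the first case and $-b_1(\xi)P_1(\xi)$ in the second.
Moreover $\theta(qx^2)/\theta(\xi/x)$ tends to $-2$ and $2$ respectively.
In both cases the pole cancels that of $B_1$. So (\ref{diff}) is
independent of $x$, and by symmetry also of $y$. \Qed

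\section{Expansions related to the van Diejen operator}

For $k=1,2,3$ consider the condition
\[
({\rm C}_k)\qquad \rho|\omega|<1\quad\text{for all }\omega\in\Omega_k,
\]
and, when it holds, the measure
$d\mu_k(x)=d\nu(x)/\prod_{\omega\in\Omega_k}E(\rho\omega x^\pm)$ on $\T$.
The condition says that the inner poles of the density lie inside $\T$.
Define
\[
(Q_zf)(x)=\int_\T T(x,y,z)f(y)\,d\mu_2(y),\qquad
(Q'_zf)(y)=\int_\T T(x,y,z)f(x)\,d\mu_1(x).
\]
By triality the next two propositions also hold with the three variables
permuted.

\begin{prop}\label{exch}
Assume $({\rm C}_2)$ and let $z,z'\in\T$. Then
\[
S(x,x')=\int_\T T(x,y,z)\,T(x',y,z')\,d\mu_2(y)
\]
is symmetric in $x,x'\in\T$.
\end{prop}

\Proof
Keep $q,g,h,z,z'$ fixed. Condition $({\rm C}_2)$ persists when $p$
decreases, and $S$ is analytic in $p$, so we may take $p$ small. Then $B_2$
has no poles on $\T$. The density of $A_2(y)\,d\mu_2(y)$ with respect to
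$dy/y$ is a constant multiple of
\[
\frac{(q^2y^2,y^{-2};q)_\infty}{(pqy^2,p/qy^2;p)_\infty
\prod_{\omega\in\Omega_2}E(\rho\omega qy,\rho\omega/y)},
\]
which is holomorphic for $1\le|y|\le1/q$ and invariant under
$y\mapsto1/qy$. Hence $\int(D_2f_1)f_2\,d\mu_2=\int f_1(D_2f_2)\,d\mu_2$
for even functions holomorphic on $[y]\le1/q$. By
Proposition~\ref{kernel}, $D_1$ has the same effect on $S$ whether it acts
on $x$ or on $x'$. The same is then true of
$S^-(x,x')=S(x,x')-S(x',x)$.

Put $\rho=\varepsilon^2$, so that $p=\varepsilon^4/q$. Each $t_i$ in
(\ref{t}) is proportional to $\varepsilon$. Therefore $S^-$ is holomorphic
in $(\varepsilon,x,x')$ for small $|\varepsilon|$ and $[x],[x']\le q^{-2}$.
Suppose that $S^-\not\equiv0$, and let $\varepsilon^nJ(x,x')$ be its leading
term. As $\varepsilon\downarrow0$, $A_1(x)$ tends to
$A(x)=1/((1-x^2)(1-qx^2))$, and the terms of $B_1$ with $\xi=\pm\rho/q$
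disappear. Comparing poles shows that the other two terms tend to a constant
minus $A(x)+A(1/x)$. So up to a constant $D_1$ tends to the Askey-Wilson
operator with all four parameters zero, and this operator has the same
effect on $J$ in either variable. Its eigenfunctions, the continuous
$q$-Hermite polynomials, form an orthogonal basis with distinct eigenvalues
$q^{-j}-1$. Hence the expansion of $J$ in products of these polynomials is
diagonal, and $J$ is symmetric. But $J$ is antisymmetric and non-zero, a
contradiction. \Qed

\begin{prop}\label{ext}
Assume $({\rm C}_2)$, and let $f$ be even and holomorphic for $[y]<R$, where
$1<R\le\infty$. Then $(Q_zf)(x)$ extends meromorphically to $\rho[x][z]<R$,
jointly in $x,z,g,h$. It can have poles only where one of the four numbers
$(\rho x^{\pm1}z^{\pm1})^2$ lies in $(pq)^{-1}\Lambda$. In particular it is
holomorphic for $\rho[x][z]<\min(R,1/\rho)$.
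\end{prop}

\Proof
The inner poles of the integrand are the $y$ for which
$\rho x^{\pm1}z^{\pm1}/y\in\Lambda$ or $\rho\omega/y\in\Lambda$,
$\omega\in\Omega_2$. They satisfy $|y|<R$, so the continuation is given by
cycles in the annulus $[y]<R$. Regard $p$ and $q$ as variables too. A polar
set has pure codimension one, so it suffices to inspect a generic point of
each hypersurface on which inner and outer poles collide. At such a point
they collide in pairs $y_1,y_2$ of simple poles. If the integrand is locally
$N(y)/((y-y_1)(y-y_2))$, the pair contributes a multiple of
$N(y_1)/(y_1-y_2)$, which is regular if $N$ vanishes at the collision.

Two poles of the density cannot collide, by $({\rm C}_2)$. By evenness we
may thus assume that $t_2t_3=\rho xz/y\in\Lambda$. There are four
possibilities for the outer pole.

If $\rho\omega y\in\Lambda$, we may assume $\omega=\alpha_1/\sigma$, using
$W$ and the symmetry in $g,h$. Then $t_4t_5\in\Lambda$, and
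$\Phi(x,y,z;g)=0$ by (\ref{zero}). If $\rho yz/x=t_1t_4\in\Lambda$, both
factors $\Phi$ vanish by (\ref{zero}). If $\rho xy/z\in\Lambda$, the same
follows by triality. Finally, if $\rho xyz\in\Lambda$, then
$(\rho xz)^2=p^{-m}q^{-n}$ with $m,n\ge0$. When $mn=0$ we have
$y^2\in p^{\mathbb Z}\cup q^{\mathbb Z}$, so $1/\Gamma(y^{\pm2})=0$. Only
the case $m,n\ge1$ is left. \Qed

Call $g$ self-conjugate if $\bar g\in Wg$. This holds, for instance, if all
coordinates are real or all lie on $\T$. If $g$ and $h$ are self-conjugate,
then $T$ is real on $\T^3$, and under $({\rm C}_k)$ the measure $d\mu_k$ is
positive. Let $\Hi_k$ be the Hilbert space of real even functions in
$L^2(\T,d\mu_k)$. We can now state the bilinear generating function.

\begin{theo}\label{main}
Let $0<p,q<1$, and let $g,h\in G$ be self-conjugate and satisfy
$({\rm C}_1)$ and $({\rm C}_2)$. There are non-zero even holomorphic
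functions $\psi_j,\varphi_j,H_j$ on $\C^*$, real on $\T$, and numbers
$\lambda_j$, such that $\{\psi_j\}$ is orthonormal in $\Hi_1$,
$\{\varphi_j\}$ is orthonormal in $\Hi_2$,
\[
D_1\psi_j=\lambda_j\psi_j,\qquad (D_2+d_2)\varphi_j=\lambda_j\varphi_j,
\qquad (D_3+d_3)H_j=\lambda_jH_j,
\]
and
\begin{equation}\label{bgf}
\sum_{j=0}^\infty H_j(z)\,\psi_j(x)\,\varphi_j(y)=
\frac{\Phi(x,y,z;g)\,\Phi(x,y,z;h)}{E(\rho x^\pm y^\pm z^\pm)} .
\end{equation}
The series converges absolutely and locally uniformly for
$\rho[x][y][z]<1$, and every torus in the boundary of this region contains
singularities of the sum. The same functions are eigenfunctions of the
operators obtained from $D_1,D_2,D_3$ by interchanging $p$ and $q$.
\end{theo}

\Proof
For $z\in\T$ the operators $(u,v)\mapsto(Q_zv,Q'_zu)$ on
$\Hi_1\oplus\Hi_2$ are compact and self-adjoint. They commute, since
Proposition~\ref{exch} gives $Q_zQ'_{z'}=Q_{z'}Q'_z$ and
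$Q'_zQ_{z'}=Q'_{z'}Q_z$. So the orthogonal complement of their common kernel
is a sum of joint eigenspaces, each belonging to a non-zero function $H$ on
$\T$. The map $(u,v)\mapsto(u,-v)$ carries the eigenspace of $H$ onto that
of $-H$. Choose one eigenspace from each such pair, and orthonormal bases
$(\psi_j,\varphi_j)/\sqrt2$ in the chosen spaces. These vectors are also
orthogonal to every $(\psi_i,-\varphi_i)$, so $\{\psi_j\}$ and
$\{\varphi_j\}$ are orthonormal. For $z\in\T$ we obtain (\ref{bgf}) in the
$L^2$ sense, and
\begin{equation}\label{prod}
(Q_z\varphi_j)(x)=H_j(z)\psi_j(x),\qquad
(Q'_z\psi_j)(y)=H_j(z)\varphi_j(y).
\end{equation}

By (\ref{prod}) the three functions are even and holomorphic for
$[x]<1/\rho$. Suppose that they are holomorphic for $[x]<R$. Fix one
variable on $\T$ in (\ref{prod}). Proposition~\ref{ext} then continues the
function of the other variable to $[x]<R/\rho$. Its possible poles move with
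the fixed variable, so there are none. By induction the three functions are
holomorphic on $\C^*$.

For generic $(x,z)$, a single cycle of integration represents
$Q_z\varphi_j$ at the five points $(x,z)$, $(q^{\pm1}x,z)$,
$(x,q^{\pm1}z)$. Proposition~\ref{kernel}, applied under the integral sign,
gives
\[
H_j(z)\,(D_1\psi_j)(x)=\psi_j(x)\,\bigl((D_3+d_3)H_j\bigr)(z),
\]
and similarly for $\varphi_j$ and $D_2+d_2$. Separating the variables gives
the three eigenvalue equations. Since $T$ and the measures are symmetric in
$p$ and $q$, the last assertion follows too.

For the convergence fix $1<R<1/\rho$, and let $N_j$ be the quadratic mean of
$H_j$ on $\T$. The $N_j$ are the non-zero singular values of the operator
$\Hi_1\to\Hi_2\otimes L^2(\T)$ with kernel $T$. Arrange them in decreasing
order. Truncating the Laurent series of $T$ in $x$ shows that
$N_j=O(R^{-j})$. By the Cauchy-Schwarz inequality the left hand sides of
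(\ref{prod}) are bounded, uniformly in $j$, for $[x][z]\le R$ and
$[y][z]\le R$. So each of the functions $f=\psi_j,\varphi_j,H_j/N_j$ is
$O(1/N_j)$ on $[x]\le R$, while $(x-x^{-1})f(x)$ has bounded quadratic mean
on $\T$. The three circles theorem for quadratic means and Cauchy's formula
give, for $1<r<R$,
\[
f(x)=O\bigl(N_j^{-\log r/\log R}\bigr)\qquad
\text{on compact subsets of }[x]<r .
\]
Given a point with $\rho[x][y][z]<1$, choose $r_1>[x]$, $r_2>[y]$,
$r_3>[z]$ and $R$ with $r_1r_2r_3<R<1/\rho$. Near this point the $j$th term
of (\ref{bgf}) is $O(N_j^\delta)$, where
$\delta=1-\log(r_1r_2r_3)/\log R>0$. The sum is therefore holomorphic in the
region. It equals $T$ on $\T^3$, hence throughout. By
Proposition~\ref{sym}(iii) and evenness, $T$ has poles along the surfaces
$\rho x^{\pm1}y^{\pm1}z^{\pm1}=1$, which meet every boundary torus. In
particular the sum has infinitely many terms. \Qed

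Completeness will follow by inverting $Q_z$ at a special value of $z$. Let
$\mathcal P$ be the set of all $(g,h)\in G^2$ satisfying $({\rm C}_1)$,
$({\rm C}_2)$ and $({\rm C}_3)$. It is open, and it is connected because the
conditions are convex in the logarithms of the moduli. For
$\omega\in\Omega_3$ put
\[
C(\omega)=\frac1{\Gamma(\omega^{-2})}
\prod_{\omega'\in\Omega_3}E(pq\omega\omega').
\]
On $\mathcal P$ this is $E(\omega^{-2})$ times a holomorphic function
without zeros.

\begin{prop}\label{inv}
Let $f$ be even and holomorphic on $\C^*$, and put
$R_0=\rho^{-1}\min(1,|\sigma|^{-1})$. Then\\
(i) $f^\sharp=Q'_{\rho/\sigma}f/C(1/\sigma)$ is holomorphic in $(g,h,y)$
for $(g,h)\in\mathcal P$, $[y]<R_0$.\\
(ii) $Q_{\rho\sigma}f^\sharp=C(\sigma)f$ on $\T$, for all
$(g,h)\in\mathcal P$.
\end{prop}

\Proof
By Proposition~\ref{ext}, (i) can fail only where $\sigma^2\in\Lambda$.
Proposition~\ref{sym}(iv), applied to $g^{-1}$, shows that
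$\Phi(x,y,\rho/\sigma;g)/E(\sigma^2)$ is holomorphic. So we may divide under
the integral sign and argue as for Proposition~\ref{ext}. At a generic point
with $\sigma^2\in\Lambda$, the only collisions are those caused by
$\rho^2z^{-2}=\sigma^2\in\Lambda$. At these both factors $\Phi$ were seen to
vanish, and the factor $\Phi(x,y,z;h)$ is still present. This proves (i).

By Proposition~\ref{ext} both sides of (ii) are holomorphic on $\mathcal P$.
So we may assume that all coordinates of $g$ and $h$ are close to $1$. We
use the operators
\[
(M_rf)(x)=\frac1{\Gamma(r^2)}\int_\T\Gamma(rx^\pm y^\pm)f(y)\,d\nu(y),
\qquad |r|<1,
\]
on even functions holomorphic near $\T$. Their inversion is due to
Spiridonov and Warnaar \cite{SW}; we prove the local form needed here. The
functions $U_n(x)=(x^{n+1}-x^{-n-1})/(x-x^{-1})$ are orthonormal for
$d\nu_0(y)=(1-y^2)(1-y^{-2})\,dy/4\pi\I y$. Splitting off their Poisson
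kernel, we can write
\[
\frac{\Gamma(rx^\pm y^\pm)}{\Gamma(r^2)}\,d\nu(y)=
\kappa(r,x,y)\sum_{n\ge0}r^nU_n(x)U_n(y)\,d\nu_0(y),
\]
where $\kappa$ is holomorphic near $\{1\}\times\T^2$ and $\kappa(1,x,x)=1$.
The coefficients of $\kappa(r,x,\cdot)f$ in the basis $U_n$ decay
exponentially. So $(M_rf)(x)$ extends holomorphically to a neighbourhood of
$\{1\}\times\T$, and $M_1f=f$. Let $L_c$ be multiplication by
$\Gamma(\rho x^\pm/c)^2$, so that $L_1=L_cL_{1/c}=1$. For $a,b$ close to $1$
with $|a|,|b|<1$, (\ref{beta}) gives $M_aL_{ab}M_b=L_bM_{ab}L_a$.
Continuing to $ab=1$ we find $M_aM_{1/a}=1$.

Let $r=\sqrt{\tau/\sigma}$ and $r'=r/\tau$, both close to $1$, and put
\begin{gather*}
X(x)=\prod_iE(\rho x^\pm/\alpha_i,\rho\beta_ix^\pm),\qquad
Y(y)=\prod_iE(\rho\sigma y^\pm/\alpha_i,\rho\tau y^\pm/\beta_i),\\
Z(w)=\prod_i\Gamma(\rho\beta_iw^\pm/r).
\end{gather*}
In $T(x,y,\rho\sigma)$ use Proposition~\ref{sym}(iv) for the first factor,
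and (\ref{t}) with $z=1/\rho\sigma$ for the second. The factors
$E(pq\sigma x^\pm y^\pm)$ and $E(x^\pm y^\pm/\sigma)$ cancel the denominator
of (\ref{T}), and we obtain
\[
Q_{\rho\sigma}=C(\sigma)\,X\,M_r\,Z\,M_{r'}\,Y^{-1},
\]
first for $|r|,|r'|<1$ and then by continuation. Replacing $(g,h)$ by
$(g^{-1},h^{-1})$ leaves $T$ and the measures unchanged, and it inverts
$r$, $r'$ and $Z$. The same calculation therefore gives
\[
Q'_{\rho/\sigma}=C(1/\sigma)\,Y\,M_{1/r'}\,Z^{-1}M_{1/r}\,X^{-1}.
\]
Composing the two operators proves (ii). \Qed

\begin{theo}\label{basis}
In Theorem~\ref{main} assume also $({\rm C}_3)$. Then $\{\psi_j\}$,
$\{\varphi_j\}$ and $\{H_j\}$ are orthogonal bases of $\Hi_1$, $\Hi_2$ and
$\Hi_3$. Moreover, for all $j$ and all $\omega\in\Omega_3$,
\begin{equation}\label{norm}
H_j(\rho\omega)\,H_j(\rho/\omega)=\frac1{\Gamma(\omega^{\pm2})}
\prod_{\omega'\in\Omega_3}E(pq\,\omega^\pm\omega').
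\end{equation}
\end{theo}

\Proof
By Proposition~\ref{exch}, $\int T(x,y,z)T(x',y',z)\,d\mu_3(z)$ is symmetric
in $x,x'$. Integrating this identity against
$\psi_i(x)\varphi_i(y)\psi_j(x')\varphi_j(y')$ gives
$\int H_iH_j\,d\mu_3=0$ for $i\ne j$. Proposition~\ref{inv} with $f=\psi_j$,
together with (\ref{prod}), gives (\ref{norm}) for $\omega=\sigma$. The
other $\omega$ follow by applying $W$ and interchanging $g$ and $h$.

For completeness it suffices, by triality, to prove that $u\in\Hi_1$ is zero
if $\int u(x)T(x,y,z)\,d\mu_1(x)=0$ for all $y,z\in\T$. Let $f$ be an even
Laurent polynomial. Then $\int u\,Q_zf^\sharp\,d\mu_1$ vanishes for
$z\in\T$, and by Proposition~\ref{ext} for $[z]<R_0/\rho$. At $z=\rho\sigma$
this gives $C(\sigma)\int uf\,d\mu_1=0$.

Suppose that some element of $\Omega_2\cup\Omega_3$ differs from $\pm1$. By
the symmetries of $T$ we may assume that it is $\sigma$, and that
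$|\sigma|\ge1$. Then $C(\sigma)\ne0$, so $u=0$.

Otherwise all coordinates of $g$ are $\pm1$. Put
$g_\varepsilon=(e^{2\varepsilon}\alpha_1,\alpha_2,\alpha_3,\alpha_4;
e^\varepsilon\sigma)$, and let $Q_z^\varepsilon$, $f^\sharp_\varepsilon$
belong to $(g_\varepsilon,h)$. With $u$ and $d\mu_1$ unchanged, consider
\[
I(\varepsilon,\varepsilon')=\int_\T u\;
Q^{\varepsilon'}_{\rho\sigma e^\varepsilon}f^\sharp_\varepsilon\;d\mu_1 .
\]
This is holomorphic near $(0,0)$, and as above it vanishes for
$\varepsilon'=0$. It is even in $\varepsilon'$, in the ordinary sense,
because $g_{-\varepsilon'}=g_{\varepsilon'}^{-1}$. Hence
$I(\varepsilon,\varepsilon)=O(\varepsilon^2)$. By Proposition~\ref{inv},
$I(\varepsilon,\varepsilon)$ is $E(e^{-2\varepsilon})\int uf\,d\mu_1$ times a
non-vanishing holomorphic function. As $E(e^{-2\varepsilon})$ has a simple
zero at $\varepsilon=0$, we find $u=0$ again. \Qed

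\begin{rema}{\rm
Orthonormal bases of joint eigenfunctions of the van Diejen operator, and
the invariance of the spectrum under the Weyl group of $E_8$, were obtained
by Ruijsenaars \cite{Rui} on other parameter domains. His proof of
holomorphy on $\C^*$ excludes $p=q$, $p=q^2$ and $q=p^2$. On the present
domain no such exclusion is needed.}
\end{rema}

\section{Polynomials related to the limit $p\to0$}

Let $(a,b)$, $(c,d)$, $(a',b')$, $(c',d')$ be pairs of non-zero numbers in
the open unit disc, each pair being real or complex conjugate, with
$ab=a'b'$ and $cd=c'd'$. Keep these and $q$ fixed, and take
\begin{equation}\label{gh}
g=(a/\rho,\ \rho/b,\ b'/a',\ 1;\ a/a'),\qquad
h=(c/\rho,\ \rho/d,\ d'/c',\ 1;\ c/c').
\end{equation}
The two conditions on the products say precisely that $g,h\in G$.
Interchanging $a$ with $b$, or $a'$ with $b'$, changes $g$ by an element of
$W$. So $g$ is self-conjugate, and likewise $h$. The multisets
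$\Omega_1(g)$, $\Omega_2(g)$, $\Omega_3(g)$ consist of
\[
\Bigl\{\frac a\rho,\frac b\rho,\frac{b'}{a'},1\Bigr\},\qquad
\Bigl\{\frac{a'}\rho,\frac{b'}\rho,\frac{a'}a,\frac{b'}a\Bigr\},\qquad
\Bigl\{\frac{a'}\rho,\frac{b'}\rho,\frac{a'}a,\frac{a'}b\Bigr\}
\]
and their reciprocals. Hence Theorems~\ref{main} and~\ref{basis} apply for
small $p$. The density of $d\mu_1$ tends uniformly to that of the
Askey-Wilson measure
\[
\frac{(q,x^{\pm2};q)_\infty}{2\,(ax^\pm,bx^\pm,cx^\pm,dx^\pm;q)_\infty}
\frac{dx}{2\pi\I x},
\]
and the same holds for $d\mu_2$ with primed parameters. Write
$p_j(x)=p_j(\frac12(x+x^{-1});a,b,c,d|q)$ for the Askey-Wilson polynomials,
and $\|p_j\|$ for their norms in this measure. Let $p'_j$ and $\|p'_j\|$
refer to the primed parameters.

\begin{prop}\label{lim}
Let $0<|t|<\min(1,|b/a'|)$. As $p\to0$, $T(x,y,t/\rho)$ tends, uniformly for
$x,y\in\T$, to
\begin{align*}
K_t(x,y)={}&\frac{(ab,cd,a't/b,b'tx^\pm,bty^\pm,ct/y,dt/y,c't/x,d't/x;q)_\infty}
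{(bb't,tx/y,ty/x,t/xy,cdt/xy;q)_\infty}\\
&\times{}_8W_7(bb't/q;bx,b/x,b'y,b'/y,bt/a';q,a't/b)\\
&\times{}_8W_7(cdt/qxy;c/x,d/x,c'/y,d'/y,t/xy;q,txy).
\end{align*}
\end{prop}

\Proof
For $\Phi(x,y,t/\rho;g)$ we have $s^2=ta/a'$. The parameters
$t_1,\dots,t_4$ and $t_5=a/s$ do not depend on $p$, while $t_6=pq/e$ with
$e=bs$, and $t_7,t_8$ are proportional to $\rho$. For generic $(x,y,t)$ one
cycle of integration serves for all small $p$, and $\Phi$ tends to
\[
\frac{(q;q)_\infty}2\prod_{i<j\le5}(t_it_j;q)_\infty\oint
\frac{(w^{\pm2},ew^\pm;q)_\infty}{\prod_{i=1}^5(t_iw^\pm;q)_\infty}
\frac{dw}{2\pi\I w}.
\]
The convergence is locally uniform outside a locally finite union of
hypersurfaces, hence on all of $(\C^*)^3$ by the maximum principle. The
limit is the Nassrallah-Rahman integral. With $k=t_1t_3t_5$, it equals each
of the following expressions when the series converges \cite[\S6.3]{GR}:
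\begin{gather*}
\frac{(et_1,\dots,et_5,kt_2t_4/e;q)_\infty}{(e^2;q)_\infty}\,
{}_8W_7(e^2/q;e/t_1,\dots,e/t_5;q,kt_2t_4/e),\\
\frac{(et_1,et_3,et_5,kt_2,kt_4,t_2t_4;q)_\infty}{(ek;q)_\infty}\,
{}_8W_7(ek/q;t_1t_3,t_1t_5,t_3t_5,e/t_2,e/t_4;q,t_2t_4).
\end{gather*}
Use the first expression for $g$ and the second for $h$. The denominator of
(\ref{T}) tends to $(tx^\pm y^\pm;q)_\infty$, and the result follows. \Qed

After multiplication by $(ab,cd,a't/b;q)_\infty$, the theorem of Koelink and
Van der Jeugt \cite[Thm.~3.3]{KV} reads
\begin{equation}\label{KV}
\sum_{j=0}^\infty\eta_j(t)\,p_j(x)\,p'_j(y)=K_t(x,y),
\end{equation}
where
\begin{align*}
\eta_j(t)={}&t^j\,
\frac{(ab,cd,a't/b,bc'q^jt,b'cq^jt,bd'q^jt,b'dq^jt;q)_\infty}
{(bb'cdq^{2j}t;q)_\infty\,(q,ab,cd,abcdq^{j-1};q)_j}\\
&\times{}_8W_7(bb'cdq^{2j-1}t;bcq^j,bdq^j,b'c'q^j,b'd'q^j,bt/a';q,a't/b).
\end{align*}

\begin{coro}\label{AW}
With the parameters (\ref{gh}) and $z=t/\rho$, formula (\ref{bgf}) tends to
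(\ref{KV}) term by term. That is, for each $j$ and all small $p$ there is an
index $n=n(j,p)$ such that, with suitable choices of sign,
\[
\psi_n\to\frac{p_j}{\|p_j\|},\qquad \varphi_n\to\frac{p'_j}{\|p'_j\|},
\qquad H_n(t/\rho)\to\|p_j\|\,\|p'_j\|\,\eta_j(t)
\]
as $p\to0$. The first two limits are uniform on $\T$, and the third holds for
every $t$ as in Proposition~\ref{lim}.
\end{coro}

\Proof
The function $\eta_j$ has a zero of exact order $j$ at $t=0$. So there is a
real $t_0$ in the given range for which the numbers
$\|p_j\|\,\|p'_j\|\,|\eta_j(t_0)|$ are non-zero and distinct. By (\ref{KV})
these are the singular values of the operator with kernel $K_{t_0}$. By
(\ref{bgf}) those of $Q_{t_0/\rho}$ are the $|H_n(t_0/\rho)|$. Identify all
the Hilbert spaces by multiplying with the square roots of the densities.
Then Proposition~\ref{lim} gives convergence of the operators in norm. Simple
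singular values converge, and so do their singular vectors, up to sign. This
defines $n(j,p)$ and gives the first two limits in $L^2$. By (\ref{prod})
with $z=t_0/\rho$ they are uniform. The third limit follows by integrating
$T(x,y,t/\rho)$ against $\psi_n(x)\varphi_n(y)$. \Qed

\begin{rema}{\rm
We have used (\ref{KV}) to identify the limit, so Corollary~\ref{AW} is not
an independent derivation of the expression for $\eta_j$. For $p>0$ no
closed formula for $\psi_j$, $\varphi_j$ or $H_j$ is claimed. As in
\cite{KV}, the parameters of the two families are not independent: the
eight couplings of $D_2$ arise from those of $D_1$ by triality, of which
$ab=a'b'$ and $cd=c'd'$ are the limiting form.}
\end{rema}

\end{document}
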